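\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\s#1#2{\langle \,#1 , #2 \,\rangle}
\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\Bk{{\mathcal B_k}}
\def\Re{\mathrm{Re}}
\def\Im{\mathrm{Im}}
\def\SL{\mathrm{SL}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\ei{{\text{\boldmath $E$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{Double Eisenstein series as Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Diamantis and O'Sullivan proved that their completed double Eisenstein series
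continues analytically to all $s,w\in\C$ and is a kernel for $L^*(f,s)L^*(f,w)$.
We give a short proof by showing that it is, term by term, the double Mellin
transform of one classical series that does not depend on $s$ or $w$. The tools are
the mean value property of holomorphic functions and Euler's beta and gamma integrals.
\end{abstract}

\section{Introduction}
Let $f$ be a normalized cuspidal Hecke eigenform of weight $k$ for $\G=\SL(2,\Z)$,
with completed $L$-function
\begin{equation}\label{L}
L^*(f,s):=\int_0^\infty f(it)\,t^{s-1}\,dt .
\end{equation}
The study of kernels for products of two values of \eqref{L} goes back to Rankin
\cite{R}. He found that, for even $k_1,k_2\gqs 4$ with sum $k$, the Petersson product
of $E_{k_1}E_{k_2}$ with $f$ is an explicit rational multiple of
$L^*(f,1)L^*(f,k_2)$. Zagier \cite{Z77} reached further pairs of integers by using
Rankin--Cohen brackets of the two Eisenstein series. The restriction to integers was
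removed by Diamantis and O'Sullivan. Their main theorem \cite[Theorem 2.3]{DO13},
restated as Theorem \ref{main} below, continues a double Eisenstein series
$\ei^*_{s,k-s}(z,w)$ to all $s,w\in\C$ and gives
\begin{equation}\label{intro1}
\s{\ei^*_{s,k-s}(\cdot,w)}{f}=L^*(f,s)L^*(f,w).
\end{equation}

We know of the following approaches to \eqref{intro1}.
\begin{enumerate}
\item The proof in \cite[\S\S 4, 5.1]{DO13} first shows that the series is a cusp form,
using the expansions of non-holomorphic Eisenstein series at the cusp. The series is
then written as an infinite sum of Hecke translates of Cohen's kernel \cite{Co}. The
convergence, cuspidality and inner products of that kernel for complex $s$ are
imported from \cite[\S 5]{DO10}.
\item One may instead combine \cite[Theorem 10.1]{DO13} with \cite[Prop.~2.1]{DO10}.
This route passes through an integral of Laplace, the Fourier coefficients of
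non-holomorphic Eisenstein series and the Euler product of a Rankin--Selberg convolution.
\item For Hilbert modular forms, Choie and Zhang \cite{CZ} follow (i), and treat Cohen's
kernel with the Lipschitz summation formula and Poincar\'e series. Zhang and Zhang
\cite{ZZ} take the expansion in eigenforms as the definition of the kernel, and convert
it into a sum of Poincar\'e series by means of the Hecke relations.
\end{enumerate}
In each case one has to study cusp forms defined by series that depend on a complex
parameter. The proof given here does all of its work with modular forms before $s$ and
$w$ appear. For $t,u>0$ there is an elementary series $\Theta$ with
\begin{equation}\label{intro2}
\Theta(z;t,u)=\sum_f f(it)\,f(iu)\,\frac{f(z)}{\s ff},
\end{equation}
the sum being over the normalized eigenforms. Take Mellin transforms in $t$ and $u$.
On the right this produces two $L$-values, by \eqref{L}. On the left, integrating term
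by term produces $\ei^*_{s,k-s}(z,w)$ with exactly its completing factor. Modularity,
cuspidality, analytic continuation and \eqref{intro1} are all read off from the
resulting identity.

Only one inner product is computed, and the mean value property evaluates it. A single
estimate, Lemma \ref{maj}, justifies the interchanges of sums and integrals on the
whole initial domain. No Fourier transform or summation formula, non-holomorphic
Eisenstein series, Euler product or bound for Hecke eigenvalues is needed, and nothing
is assumed about Cohen's kernel.

The ingredients are not new. The coefficient of $e^{-2\pi nu}$ in \eqref{intro2} is
Petersson's kernel for the $n$th Hecke operator, familiar from Zagier's proof of the
trace formula \cite{Z76}. The series $\Theta$ is the split case of Zagier's kernel for
the Doi--Naganuma lift \cite{Z75}. We include a proof of \eqref{intro2}, by the standard
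argument for the Bergman kernel of the disc. The passage to a sum over integer matrices
in Lemma \ref{matr}, and the observation that Hecke operators account for such a sum,
are from \cite[\S 5.1]{DO13}. Integrating a reproducing kernel to get the kernel of a
period is a familiar principle, and the determinant one part of our calculation amounts
to Cohen's lemma; see \cite[\S 1.2]{KZ} and, for complex $s$, \cite{Ko,DO10}. What we
have not found in the literature is the integral representation in Theorem \ref{mellin}
and its use to prove Theorem \ref{main}. The separate results of \cite{DO13} on Maass
forms and on general Fuchsian groups are not considered here.

\section{Statement of main results}

\subsection{Preliminaries}
Throughout, $k\gqs 6$ is even, $z=x+iy$ lies in the upper half plane $\H$ and
$\sigma=\Re(s)$. Complex powers are taken with the principal branch. Let $\M_n$ be the
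set of $2\times2$ integer matrices of determinant $n$ and put
$\M:=\bigcup_{n\gqs1}\M_n$. For
$\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\M$ write
$$
c_\g:=c,\qquad d_\g:=d,\qquad j(\g,z):=cz+d,\qquad \g z:=\frac{az+b}{cz+d}\in\H .
$$
On the space $S_k(\G)$ of weight $k$ cusp forms we have the Petersson product and the
Hecke operators,
\begin{equation}\label{hecke}
\s gh:=\int_{\G\backslash\H}g(z)\overline{h(z)}\,y^k\,d\mu(z),\qquad
(T_ng)(z):=n^{k-1}\sum_{\rho\in\G\backslash\M_n}\frac{g(\rho z)}{j(\rho,z)^k},
\end{equation}
where $d\mu=y^{-2}dx\,dy$. We take two textbook facts for granted; see \cite{La}. First,
$S_k(\G)$ has a finite orthogonal basis $\Bk$ of forms
$f(z)=\sum_{n\gqs1}a_f(n)e^{2\pi inz}$ with $a_f(n)$ real and $T_nf=a_f(n)f$. (It may be
empty, and then sums over it are $0$.) Second, the integral \eqref{L} converges
absolutely for all $s$ and defines an entire function satisfying
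\begin{equation}\label{fe}
L^*(f,k-s)=(-1)^{k/2}L^*(f,s).
\end{equation}

\subsection{Holomorphic double Eisenstein series}
Put $B:=\left\{\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right):n\in\Z\right\}$ and
$$
\D:=\bigl\{(s,w)\in\C^2:\ 2<\sigma<k-2,\ \ \Re(w)<\min(\sigma-1,\,k-1-\sigma)\bigr\}.
$$

\begin{defin}[\cite{DO13}]
For $(s,w)\in\D$ the {\em double Eisenstein series} and its completion are
\begin{align}
\ei_{s,k-s}(z,w)&:=\sum_{\substack{\g,\delta\in B\backslash\G\\ c_{\g\delta^{-1}}>0}}
(c_{\g\delta^{-1}})^{w-1}\left(\frac{j(\g,z)}{j(\delta,z)}\right)^{-s}j(\delta,z)^{-k},
\label{E}\\
\ei^*_{s,k-s}(z,w)&:=\Phi(s,w)\,\zeta(1-w+s)\,\zeta(1-w+k-s)\,\ei_{s,k-s}(z,w),\notag
\end{align}
where
\begin{equation}\label{Phi}
\Phi(s,w):=\frac{e^{si\pi/2}\,\G(s)\G(k-s)\G(k-w)}{2^{3-w}\pi^{k+1-w}\,\G(k-1)} .
\end{equation}
\end{defin}

The convergence of \eqref{E} is checked in \S\ref{basic}. Our goal is the following result.

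\begin{theorem}[Diamantis--O'Sullivan]\label{main}
For even $k\gqs6$, the function $\ei^*_{s,k-s}(z,w)$ extends holomorphically from $\D$
to all $(s,w)\in\C^2$. For every $(s,w)$ the extension belongs to $S_k(\G)$ in the
variable $z$, and
$$
\s{\ei^*_{s,k-s}(\cdot,w)}{f}=L^*(f,s)L^*(f,w)\qquad\text{for all } f\in\Bk .
$$
\end{theorem}

\subsection{An integral representation}
Set $C_k:=2^{k-3}(k-1)/\pi$.

\begin{defin}
For $z\in\H$ and $t,u>0$ let
\begin{equation}\label{Theta}
\Theta(z;t,u):=C_k\sum_{\g\in\M}
\frac{(\det\g)^{k-1}\,e^{-2\pi u\det\g}}{(t-i\g z)^k\,j(\g,z)^k}.
\end{equation}
\end{defin}

\begin{prop}[Petersson, Zagier]\label{spec}
The series \eqref{Theta} converges absolutely and
$$
\Theta(z;t,u)=\sum_{f\in\Bk}f(it)\,f(iu)\,\frac{f(z)}{\s ff}.
$$
\end{prop}

\begin{theorem}\label{mellin}
For $z\in\H$ and $(s,w)\in\D$,
\begin{equation}\label{rep}
\ei^*_{s,k-s}(z,w)=\int_0^\infty\!\!\int_0^\infty\Theta(z;t,u)\,t^{k-s-1}u^{k-w-1}\,dt\,du .
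\end{equation}
\end{theorem}

These two statements are proved in \S\ref{kernel} and \S\ref{cont}. Theorem \ref{main}
follows on substituting the first into the second.

\section{Basic properties of double Eisenstein series}\label{basic}
For $A\gqs2$ let $V_A:=\{z:|x|\lqs A,\ y\gqs1/A\}$. Each $V_A$ contains the standard
fundamental domain for $\G$, and each compact subset of $\H$ lies in some $V_A$.

\begin{lemma}\label{maj}
For $(s,w)\in\D$ and $A\gqs2$,
$$
\sum_{\g\in\M}(\det\g)^{\Re(w)-1}\sup_{z\in V_A}|\g z|^{-\sigma}|j(\g,z)|^{-k}<\infty .
$$
\end{lemma}

\begin{proof}
For $z\in V_A$ and real $c,d$ we have $|c|\lqs A|cz+d|$ and $|d|\lqs(1+A^2)|cz+d|$, so
that $|cz+d|\gg_A|ci+d|$. Also $1\lqs ad-bc\lqs|ai+b|\,|ci+d|$ on $\M$, by
Cauchy--Schwarz. With $r:=\max(\Re(w),1)$, the term belonging to
$\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is therefore
$$
\ll|ai+b|^{r-1-\sigma}\,|ci+d|^{r-1-(k-\sigma)} .
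$$
Both exponents are less than $-2$ by the definition of $\D$. Hence the sum over all
nonzero $(a,b)$ and $(c,d)$ in $\Z^2$ converges.
\end{proof}

\begin{lemma}\label{matr}
For $(s,w)\in\D$ the series \eqref{E} converges absolutely and
\begin{equation}\label{EM}
\ei^*_{s,k-s}(z,w)=\Phi(s,w)\sum_{\g\in\M}(\det\g)^{w-1}(\g z)^{-s}j(\g,z)^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|(\g z)^{-s}|\lqs e^{\pi|s|}|\g z|^{-\sigma}$, the sum in \eqref{EM} converges
absolutely by Lemma \ref{maj}. Taking bottom rows identifies $B\backslash\G$ with the
coprime pairs of integers, and $c_{\g\delta^{-1}}=c_\g d_\delta-d_\g c_\delta$. So
\eqref{E} is the part of this sum in which both rows are coprime pairs. Every element
of $\M$ arises uniquely from such a matrix on multiplying its top and bottom rows by
positive integers $l$ and $m$. This multiplies the term by
$l^{-(1-w+s)}m^{-(1-w+k-s)}$, and summing over $l$ and $m$ gives the two zeta factors.
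\end{proof}

\section{The reproducing kernel}\label{kernel}
For $t>0$ and $\tau\in\H$ we have $|t-i\tau|^2=t^2+2t\,\Im(\tau)+|\tau|^2$, and so
\begin{equation}\label{ineq}
|t-i\tau|^2\ \gqs\ t^2+|\tau|^2\ \gqs\ 2t|\tau| .
\end{equation}
The point $(s,w)=(k/2,1)$ is in $\D$ because $k\gqs6$. Lemma \ref{maj} at this point
and \eqref{ineq} show that
\begin{equation}\label{normal}
\sum_{\g\in\M}\ \sup_{z\in V_A}|t-i\g z|^{-k}|j(\g,z)|^{-k}<\infty .
\end{equation}

\begin{lemma}\label{berg}
For $t>0$,
$$
K_t(z):=C_k\sum_{\g\in\G}\frac1{(t-i\g z)^k\,j(\g,z)^k}
=\sum_{f\in\Bk}f(it)\,\frac{f(z)}{\s ff}.
$$
\end{lemma}

\begin{proof}
By \eqref{normal} the series converges absolutely and uniformly on each $V_A$. Thus
$K_t$ is holomorphic and, being an average over $\G$, has weight $k$. Each term
$\bigl((tc-ia)z+td-ib\bigr)^{-k}$ tends to $0$ as $y\to\infty$, since $tc-ia\neq0$.
Hence $K_t\in S_k(\G)$.

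Let $f\in\Bk$. Unfolding, with a factor $2$ from $\pm I$, gives
$$
\s f{K_t}=2C_k\int_\H (t-iz)^kf(z)\left(\frac{y}{|t-iz|^2}\right)^{k}d\mu(z).
$$
The unfolding is valid, and this integral converges absolutely, by \eqref{normal} and
the exponential decay of $f$ in the fundamental domain. Map $\H$ onto the unit disc by
$\xi=\rho e^{i\theta}=(z-it)/(z+it)$, so that
$$
\frac y{|t-iz|^2}=\frac{1-\rho^2}{4t},\qquad
d\mu=\frac{4\rho\,d\rho\,d\theta}{(1-\rho^2)^2}.
$$
The function $(t-iz)^kf(z)$ is holomorphic in $\xi$. Its mean on each circle
$|\xi|=\rho$ is therefore its value $(2t)^kf(it)$ at $\xi=0$, and
$$
\s f{K_t}=2C_k\,\frac{(2t)^kf(it)}{(4t)^k}\cdot8\pi\int_0^1(1-\rho^2)^{k-2}\rho\,d\rho
=C_k\,\frac{2^{3-k}\pi}{k-1}\,f(it)=f(it).
$$
As $f(it)$ is real, expanding $K_t$ in the orthogonal basis $\Bk$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
Apply $T_n$, as given in \eqref{hecke}, to both sides of Lemma \ref{berg}:
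$$
C_k\sum_{\g\in\M_n}\frac{n^{k-1}}{(t-i\g z)^k\,j(\g,z)^k}
=\sum_{f\in\Bk}a_f(n)\,f(it)\,\frac{f(z)}{\s ff}.
$$
Now multiply by $e^{-2\pi nu}$ and sum over $n\gqs1$. The left side becomes
\eqref{Theta}, which converges absolutely by \eqref{normal} because
$n^{k-1}e^{-2\pi nu}$ is bounded in $n$. On the right we get the Fourier series of $f(iu)$.
\end{proof}

\section{Analytic continuation}\label{cont}

\begin{proof}[Proof of Theorem \ref{mellin}]
For $\tau\in\H$, $n\gqs1$, $0<\sigma<k$ and $\Re(w)<k$, Euler's integrals give
\begin{equation}\label{euler}
\int_0^\infty\frac{t^{k-s-1}\,dt}{(t-i\tau)^k}
=\frac{\G(s)\G(k-s)}{\G(k)}\,e^{si\pi/2}\,\tau^{-s},\qquad
\int_0^\infty e^{-2\pi nu}u^{k-w-1}\,du=\frac{\G(k-w)}{(2\pi n)^{k-w}} .
\end{equation}
(For $\tau=iv$ the first is the beta integral, after replacing $t$ by $vt$, and both of
its sides are holomorphic in $\tau\in\H$.) Take $\tau=\g z$ and $n=\det\g$. The term of
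\eqref{Theta} belonging to $\g$ then contributes
$$
C_k\,\frac{e^{si\pi/2}\,\G(s)\G(k-s)\G(k-w)}{(2\pi)^{k-w}\,\G(k)}\cdot
(\det\g)^{w-1}(\g z)^{-s}j(\g,z)^{-k}
$$
to the right side of \eqref{rep}. The factor in front equals $\Phi(s,w)$, so these
contributions add up to \eqref{EM}.

It remains to justify integrating term by term. By \eqref{ineq},
$$
\int_0^\infty\frac{t^{k-\sigma-1}\,dt}{|t-i\tau|^k}
\lqs\int_0^\infty\frac{t^{k-\sigma-1}\,dt}{(t^2+|\tau|^2)^{k/2}}
=|\tau|^{-\sigma}\int_0^\infty\frac{t^{k-\sigma-1}\,dt}{(t^2+1)^{k/2}}
\ll|\tau|^{-\sigma}.
$$
So the double integral of the absolute value of the term belonging to $\g$ is
$\ll(\det\g)^{\Re(w)-1}|\g z|^{-\sigma}|j(\g,z)|^{-k}$, uniformly in $\g$. This is
summable by Lemma \ref{maj}, and Fubini's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Proposition \ref{spec} into \eqref{rep}. By \eqref{L} and \eqref{fe} we find,
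for $(s,w)\in\D$,
\begin{equation}\label{final}
\ei^*_{s,k-s}(z,w)=\sum_{f\in\Bk}L^*(f,k-s)L^*(f,k-w)\frac{f(z)}{\s ff}
=\sum_{f\in\Bk}L^*(f,s)L^*(f,w)\frac{f(z)}{\s ff}.
\end{equation}
The right side is a finite linear combination of cusp forms whose coefficients are
entire in $(s,w)$. It provides the continuation, it lies in $S_k(\G)$ for every
$(s,w)$, and by orthogonality its inner product with $f\in\Bk$ is $L^*(f,s)L^*(f,w)$.
\end{proof}

By Proposition \ref{spec}, the integral in \eqref{rep} converges for all $s,w\in\C$ and
represents the continuation everywhere. The functional equations noted in \cite{DO13},
$$
\ei^*_{s,k-s}(z,w)=\ei^*_{w,k-w}(z,s)=(-1)^{k/2}\ei^*_{k-s,s}(z,w),
$$
are visible in \eqref{final}. They are the Mellin transforms of the symmetries
$\Theta(z;t,u)=\Theta(z;u,t)$ and $\Theta(z;1/t,u)=(it)^k\,\Theta(z;t,u)$.

\end{document}
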